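\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\a{{\mathfrak{a}}}
\def\b{{\mathfrak{b}}}
\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\s{{\mathfrak{s}}}
\def\oo{{\mathfrak{o}}}
\def\J{{\mathcal{J}}}
\def\sO{{\mathcal{O}}}
\def\A{{\mathbb{A}}}
\def\Q{{\mathbb{Q}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\adj}{adj}
\def\sann{{\underline{\mathrm{ann}}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 3.1}
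\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\title[The correction term in the subadditivity formula]{The correction term in the subadditivity formula for multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance = 9999

\begin{abstract}
We study the largest ideal $\s(X)$ that corrects the subadditivity formula for multiplier ideals on a singular complex variety $X$ and on its products with affine spaces.
We prove that $\s(X)$ contains the annihilator of $\Ext^{\dim X+1}$, characterize its elements by a K\"unneth-type condition on finite covers of $X$, and compute it for all quotient and all $\Q$-Gorenstein toric singularities.
The proofs use big Cohen--Macaulay algebras and an adjunction formula in codimension two. They also give a subadditivity formula on singular rings of mixed characteristic.
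\end{abstract}

\maketitle

\section*{Introduction}
The subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL} states that $\J(X,\a^s\b^t)\subseteq \J(X,\a^s)\J(X,\b^t)$ on a smooth complex variety $X$.
It underlies the applications of multiplier ideals to Fujita's approximation theorem and to symbolic powers (see \cite{La}).
Takagi and Watanabe \cite{TW} asked when it holds on a singular variety.
They proved it on log terminal surfaces for $s=t=1$ and gave counterexamples in dimension three; Hsiao \cite{Hs} later found a Gorenstein toric one.

Takagi \cite{Ta1} then showed that the formula holds on every normal $\Q$-Gorenstein variety once the left-hand side is multiplied by the Jacobian ideal $\Jac_X$, and Eisenstein \cite{Ei} replaced $\Jac_X$ by its integral closure.
For test ideals in characteristic $p>0$, Smolkin \cite{Sm} gave a sharper formula in which the correction is a Cartier algebra.
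These results leave open the question of which correction is actually needed. This is the question we address.

Let $X=\Spec R$ be a $d$-dimensional normal $\Q$-Gorenstein affine variety over $\C$, and put $X_n=X\times\A^n$.
We denote by $\s(X)$ the ideal of all $c\in R$ such that
$$c\,\J(X_n,\a^s\b^t)\subseteq \J(X_n,\a^s)\J(X_n,\b^t)$$
for all $n\ge 0$, all nonzero ideals $\a,\b\subseteq\sO_{X_n}$ and all real numbers $s,t\ge0$.
The results of Takagi and Eisenstein say that $\overline{\Jac_X}\subseteq\s(X)$.

We compare $\s(X)$ with three other objects.
The first is the \emph{cohomology annihilator} $\ca^{d+1}(R)$, the ideal of elements that kill $\Ext_R^{d+1}(M,N)$ for all finitely generated modules $M$ and $N$.
The second is the \emph{stable annihilator} $\sann_R(M)$ of a module $M$, the ideal of elements whose action on $M$ factors through a finitely generated free module.
The third is a module $\Omega_X(L)$ attached to each finite \'etale algebra $L$ over the function field of $X$. It equals $H^0(Y,\sO_Y(\lceil K_{Y/X}\rceil))$ for a sufficiently high smooth model $Y\to X$ of $L$ (see Definition \ref{omega def}).

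\begin{mainthm}
Let $X=\Spec R$ be a $d$-dimensional normal $\Q$-Gorenstein affine variety over $\C$.
\begin{enumerate}
\item $\ca^{d+1}(R)\subseteq\s(X)$.
\item For $c\in R$, the following conditions are equivalent:
\begin{enumerate}
\item $c\in\s(X)$;
\item $c\,\J(X_n,\a\b)\subseteq\J(X_n,\a)\J(X_n,\b)$ for all $n$ and all nonzero ideals $\a,\b$;
\item $c\,\Omega_{X_n}(L_1\otimes L_2)\subseteq\Omega_{X_n}(L_1)\cdot\Omega_{X_n}(L_2)$ for all $n$ and all finite extensions $L_1,L_2$ of $\C(X_n)$, the tensor product being taken over $\C(X_n)$.
\end{enumerate}
\item Let $R=S^G$, where $S=\C[x_1,\dots,x_d]$ and $G\subset\mathrm{GL}_d(\C)$ is a finite group without pseudo-reflections. Then $\s(X)=\sann_R(S)$. If $d=2$, this ideal is $\ca^3(R)$.
\end{enumerate}
\end{mainthm}

When $R$ is Cohen--Macaulay, $\Jac_X\subseteq\ca^{d+1}(R)$ by results of Wang \cite{Wa} and Iyengar--Takahashi \cite{IT}, so (1) strengthens Takagi's formula in that case.
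The gain can be large: on the cone over the rational normal curve of degree $m\ge2$, we have $\s(X)=\ca^3(R)=\m$, whereas $\overline{\Jac_X}\subseteq\m^{m-1}$.
We also compute $\s(X)$ for toric varieties (Proposition \ref{toric}) and for ordinary double points of every dimension (Example \ref{quadric}).

Hochster--Huneke \cite{HH2} and Takagi \cite{Ta1} use the Jacobian ideal to make up for the non-flatness of the Frobenius map.
We follow the same strategy for (1), the new point being that $\ca^{d+1}(R)$ annihilates the non-flatness of any big Cohen--Macaulay module.
This observation needs no ground field, and it gives a formula in mixed characteristic as well (Theorem \ref{bcm}).
For (2), we realize the modules $\Omega_X(L)$ as quotients of multiplier ideals, by adjunction along subvarieties of codimension one and two.

We do not decide whether $\s(X)=R$ forces $X$ to be smooth. To that extent the question of Takagi and Watanabe remains open (see Remark \ref{open}).

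\section{Multiplier ideals and finite covers}
In this section, we introduce the modules $\Omega_X(L)$ and show that they and multiplier ideals can be obtained from each other.
We refer to \cite{KM} and \cite{La} for basic facts on singularities of pairs.

Let $X=\Spec R$ be a normal $\Q$-Gorenstein affine variety over $\C$ with function field $K$.
For a divisor $E$ over $X$, let $a_X(E)$ be its log discrepancy.
The \emph{multiplier ideal} $\J(X,\a^s\b^t)\subseteq R$ consists of those $h\in K$ with
$$\ord_E(h)+a_X(E)>s\ord_E(\a)+t\ord_E(\b)$$
for all divisors $E$ over $X$. We write $\J(X)$ when $s=t=0$.

\begin{rem}\label{principal}
To prove an inclusion between finitely many multiplier ideals built from $\a^s$ and $\b^t$, we may assume that $\a^s=f^{1/r}$ and $\b^t=g^{1/r}$ for nonzero functions $f,g$ and a positive integer $r$.
Indeed, after increasing $s$ and $t$ slightly, we may assume that $sr$ and $tr$ are integers for some $r\ge2$. We then take for $f$ (resp.\ $g$) a product of $sr$ (resp.\ $tr$) general elements of $\a$ (resp.\ $\b$). This does not change the multiplier ideals (cf.\ \cite[Proposition 9.2.26]{La}).
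\end{rem}

\begin{defn}\label{omega def}
Let $L$ be a finite extension of $K$.
We denote by $\Omega_X(L)$ the set of $w\in L$ such that $v(w)+a_X(E)>0$ for every divisor $E$ over $X$ and every $\Q$-valued valuation $v$ of $L$ extending $\ord_E$.
It is a module over the integral closure of $R$ in $L$.
For a finite product of such fields, we put $\Omega_X(\prod L_j)=\prod\Omega_X(L_j)$.
\end{defn}

Part (2) of the next lemma is a form of the description of multiplier ideals by traces in \cite{BST}.

\begin{lem}\label{omega basic}
Let $L$ be a finite extension of $K$.
\begin{enumerate}
\item Let $\pi:Y\to X$ be a proper morphism from a normal variety inducing the extension $L/K$.
A nonzero $w\in L$ lies in $\Omega_X(L)$ if and only if all log discrepancies of $(Y,-K_{Y/X}-\Div w)$ are positive.
In particular, if $Y$ is smooth and the fractional part of $K_{Y/X}$ has simple normal crossing support, then $\Omega_X(L)=H^0(Y,\sO_Y(\lceil K_{Y/X}\rceil))$.
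\item If $u\in L$ satisfies $u^r=f\in R\setminus\{0\}$, then $\Tr_{L/K}(u\,\Omega_X(L))=\J(X,f^{1/r})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The valuations $v$ in Definition \ref{omega def} are the $e^{-1}\ord_{E'}$, where $E'$ is a divisor over $Y$ and $e$ is its ramification index over the corresponding divisor $E$.
The log discrepancy of $(Y,-K_{Y/X})$ at $E'$ is $e\,a_X(E)$ by the proof of \cite[Proposition 5.20]{KM}. This gives the first assertion.
For the second, the conditions at prime divisors on $Y$ say that $\Div w+\lceil K_{Y/X}\rceil\ge0$.
They imply the remaining conditions, because $(Y,\lceil K_{Y/X}\rceil-K_{Y/X})$ is klt.

(2) The inclusion $\subseteq$ holds since $\ord_E(\Tr y)\ge\min_v v(y)$ for all $y\in L$.
Conversely, if $h\in\J(X,f^{1/r})$, then $h/u\in\Omega_X(L)$ and $\Tr(h)=[L:K]h$.
\end{proof}

We now go in the opposite direction.
Let $k\in\{1,2\}$, and let $L_1,\dots,L_k$ be finite extensions of $K$.
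For each $i$, choose a generator $\theta_i$ of $L_i/K$ that is integral over $R$, with minimal polynomial $P_i\in R[t_i]$.
Then
$$\Lambda:=L_1\otimes_K\cdots\otimes_KL_k=K[t_1,\dots,t_k]/(P_1,\dots,P_k),$$
and $\Pi:=\prod_iP_i'(\theta_i)$ is a unit of $\Lambda$.
Fix a nonzero $b\in R$ such that $R_b$ is regular and the discriminants of the $P_i$ are units in $R_b$.
The proof of the following proposition adapts the usual proofs of local vanishing and adjunction for adjoint ideals (see \cite[Section 9.3]{La} and \cite[Proposition 1.4]{Ta2}).

\begin{prop}\label{adjunction}
Put $\a_i=(P_i,b^N)\subseteq R[t_1,\dots,t_k]$.
For all $N\gg0$, the image of $\J(X_k,\a_1\cdots\a_k)$ in $\Lambda$ is $\Pi\cdot\Omega_X(\Lambda)$.
\end{prop}

\begin{proof}
Let $Z_i=\Div P_i\subset X_k$.
Over $\{b\ne0\}$, the variety $X_k$ is smooth and $\sum Z_i$ has simple normal crossings.
Take a projective log resolution $\mu:V\to X_k$ of $\sum Z_i+\Div b$ that is an isomorphism over this open set. Let $\widetilde Z_i$ be the strict transform of $Z_i$, and set
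$$D=K_{V/X_k}-\sum_i\mu^*Z_i+\sum_i\widetilde Z_i,\qquad W=\bigcap_i\widetilde Z_i.$$
The $\Q$-divisor $D$ is supported on $\{b=0\}$, and no stratum of $\sum\widetilde Z_i$ is contained in $\{b=0\}$.
Hence the components of $W$ are smooth models, proper over $X$, of the factors of $\Lambda$.

\begin{cl}
$\J(X_k,\a_1\cdots\a_k)=H^0(V,\sO_V(\lceil D\rceil))$ for all $N\gg0$.
\end{cl}

\begin{proof}[Proof of Claim]
If $N\gg0$, then $\ord_E\a_i=\ord_EP_i$ for each of the finitely many prime divisors $E\subset V$ contained in $\{b=0\}$. This gives the inclusion $\subseteq$.

Conversely, let $h$ be a nonzero section of $\sO_V(\lceil D\rceil)$. Since $D$ is $\mu$-exceptional, $h$ is a regular function on $X_k$.
Let $E$ be a divisor over $X_k$.
If its center meets $\{b\ne0\}$, then $\ord_E\a_i=0$ and $a_{X_k}(E)>0$, so the required inequality holds.
Otherwise we use
$$\ord_Eh+a_{X_k}(E)-\sum_i\ord_E\a_i\ \ge\ \ord_Eh+a_{X_k}(E)-\sum_i\ord_EP_i.$$
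The right-hand side is the log discrepancy at $E$ of $(V,\sum\widetilde Z_i-D-\Div h)$. It is therefore at least that of $(V,\sum\widetilde Z_i+\lceil D\rceil-D)$.
The latter is a log canonical simple normal crossing pair whose log canonical centers are the strata of $\sum\widetilde Z_i$.
As the center of $E$ lies in $\{b=0\}$, its log discrepancy is positive.
\end{proof}

For $T\subseteq\{1,\dots,k\}$, put $V_T=\bigcap_{i\in T}\widetilde Z_i$, with $V_\emptyset=V$.
The kernel of $\sO_V(\lceil D\rceil)\to\sO_W(\lceil D\rceil)$ has a filtration whose quotients are the sheaves
$$\sO_{V_T}\Big(\lceil D\rceil-\sum_{i\notin T}\widetilde Z_i\Big),\qquad T\subsetneq\{1,\dots,k\}.$$
By adjunction, $(D-\sum_{i\notin T}\widetilde Z_i)|_{V_T}$ differs from $K_{V_T}$ by a $\mu$-numerically trivial $\Q$-divisor.
Restriction to $V_T$ commutes with rounding up, since the divisors involved have simple normal crossings. Moreover, $\mu$ maps $V_T$ birationally onto its image in the affine variety $X_k$.
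By the Kawamata--Viehweg vanishing theorem, the above sheaves have no higher cohomology.
Thus
$$H^0(V,\sO_V(\lceil D\rceil))\to H^0(W,\sO_W(\lceil D|_W\rceil))$$
is surjective.

Finally, let $\eta$ be a nonzero rational form of top degree on $X$.
The Poincar\'e residue of $\eta\wedge dt_1\wedge\dots\wedge dt_k/(P_1\cdots P_k)$ along a component $Y$ of $W$ is $\pm\eta/\Pi$.
Hence $D|_Y=K_{Y/X}-\Div\Pi$, and the assertion follows from Lemma \ref{omega basic} (1).
\end{proof}

\section{Cohomology annihilators and test ideals}
In this section, we show that the cohomology annihilator corrects the subadditivity formula, first for test ideals defined by big Cohen--Macaulay algebras and then for multiplier ideals.

Let $R$ be a Noetherian ring, and write $\Syz^dM$ for a $d^{\rm th}$ syzygy of a finitely generated module $M$.
Then
$$\ca^{d+1}(R)=\bigcap_M\sann_R(\Syz^dM).$$
Indeed, $\Ext^{d+1}_R(M,-)=\Ext^1_R(\Syz^dM,-)$, and $c$ kills the class of a free presentation $0\to\Syz^{d+1}M\to F\to\Syz^dM\to0$ exactly when its action on $\Syz^dM$ lifts to $F$.

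Suppose that $(R,\m)$ is local of dimension $d$.
We say that an $R$-module $B$, not necessarily finitely generated, has \emph{maximal depth} if $H^i_\m(B)=0$ for all $i<d$. Big Cohen--Macaulay modules have this property.
In this case, for every system of parameters $\mathbf x$, the Koszul complex $K(\mathbf x)\otimes B$ is a resolution of $B/\mathbf xB$, and the natural map $B/\mathbf xB\to H^d_\m(B)$ is injective.

\begin{lem}\label{tor}
Let $(R,\m)$ be a $d$-dimensional Noetherian local ring, $B$ a module of maximal depth and $M$ a module of finite length.
Then $\sann_R(\Syz^dM)$ annihilates $\Tor_1^R(B,M)$.
\end{lem}

\begin{proof}
Choose a system of parameters $\mathbf x$ that kills $M$.
The complex $K(\mathbf x)\otimes M$ has zero differential, so it has $M[d]$ as a direct summand.
Since
$$(B/\mathbf xB)\otimes_R^{\mathbf L}M\simeq B\otimes_R^{\mathbf L}(K(\mathbf x)\otimes M),$$
the module $\Tor_1^R(B,M)$ is a direct summand of
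$$\Tor_{d+1}^R(B/\mathbf xB,M)=\Tor_1^R(B/\mathbf xB,\Syz^dM).$$
The last module is killed by $\sann_R(\Syz^dM)$.
\end{proof}

For an element $u$ of an $R$-module $B$, put $\oo(u)=\{\phi(u)\mid\phi\in\Hom_R(B,R)\}$.

\begin{thm}\label{bcm}
Let $(R,\m)$ be a $d$-dimensional complete Noetherian local ring of any characteristic, and let $B$ be an $R$-algebra of maximal depth.
Then for all $u,v\in B$,
$$\ca^{d+1}(R)\,\oo(uv)\subseteq\oo(u)\,\oo(v).$$
\end{thm}

\begin{proof}
Fix $c\in\ca^{d+1}(R)$ and $l\ge1$, and put $I=\oo(u)+\m^l$.
Let $E$ be the injective hull of the residue field, and choose an embedding $R/I\hookrightarrow E^a$, say $1\mapsto z$.
The Matlis dual of $B\otimes E$ is $\Hom_R(B,R)$, and $\phi(u)z=0$ for every $\phi$ in this module. Hence $u\otimes z=0$ in $B\otimes E^a$.

It follows that the class of $u$ in $B/IB$ comes from $\Tor_1^R(B,E^a/Rz)$.
As $E^a/Rz$ is a union of modules of finite length, Lemma \ref{tor} gives $cu\in IB$.
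Therefore $c\,\phi(uv)\in I\phi(Bv)\subseteq I\,\oo(v)$ for all $\phi\in\Hom_R(B,R)$.
We conclude by letting $l\to\infty$ and applying Krull's intersection theorem.
\end{proof}

\begin{rem}\label{bcm rem}
Suppose that $R$ is a complete normal local domain with an effective canonical divisor $K_R=\frac1r\Div k$, and that $B$ is a big Cohen--Macaulay algebra over the absolute integral closure $R^+$.
Let $\Gamma=\frac1r\Div f$ with $0\neq f\in R$. The test ideal $\tau_B(R,\Gamma)$ of Ma and Schwede \cite{MS2} is the Matlis dual of the image of
$$(kf)^{1/r}:H^d_\m(R)\to H^d_\m(B).$$
This map is the composite of the surjection $H^d_\m(R)\to H^d_\m(R(K_R))=E$, the map $z\mapsto f^{1/r}\otimes z$, and the map $B\otimes E\to H^d_\m(B)$ induced by $k^{1/r}$.
The last map is bijective. Indeed, for a normal finite extension $S\subset R^+$ containing $k^{1/r}$, the map $S\otimes R(K_R)\to S$ is an isomorphism in codimension one.

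Thus $\tau_B(R,\Gamma)=\oo(f^{1/r})$ (cf.\ \cite{PR}), and Theorem \ref{bcm} says that
$$\ca^{d+1}(R)\,\tau_B(R,\Gamma+\Gamma')\subseteq\tau_B(R,\Gamma)\,\tau_B(R,\Gamma')$$
for effective $\Q$-Cartier $\Q$-divisors $\Gamma$ and $\Gamma'$.
For regular rings of mixed characteristic, formulas of this kind go back to \cite{MS1}; see also \cite{Mu}.
\end{rem}

To pass to multiplier ideals, we use the following facts about the generalized test ideals $\tau$ of Hara and Yoshida.
Let $A$ be an F-finite normal $\Q$-Gorenstein local domain of characteristic $p>0$.
\begin{enumerate}
\item[(T1)] (\cite[Theorems 1.7 and 6.4]{HY}, \cite[Lemma 2.1]{HT})
If $0\ne a\in A$ and $A_a$ is regular, then some power $\delta$ of $a$, and every nonzero multiple of that power, is a test element for tight closure and satisfies
$$\tau(A,f^{1/r})=\sum_{q=p^e}\ \sum_{\phi\in\Hom_A(A^{1/q},A)}A\,\phi\big((\delta f^{\lceil q/r\rceil})^{1/q}\big)$$
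for all nonzero $f\in A$ and $r\geq 1$.
\item[(T2)] (\cite[Theorem 6.8]{HY})
A multiplier ideal on a normal $\Q$-Gorenstein variety in characteristic zero reduces to the corresponding test ideal in characteristic $p\gg0$.
\end{enumerate}
The next statement contains a restriction theorem as well as a subadditivity formula.

\begin{thm}\label{ca}
Let $X=\Spec R$ be a $d$-dimensional normal $\Q$-Gorenstein affine variety over $\C$, and let $Z\to X_n$ be a morphism from a normal $\Q$-Gorenstein affine variety.
Let $\a\subseteq\sO_{X_n}$ and $\b\subseteq\sO_Z$ be ideals such that $\a\sO_Z$ and $\b$ are nonzero.
Then for all $s,t\ge0$,
$$\ca^{d+1}(R)\,\J(Z,(\a\sO_Z)^s\b^t)\subseteq\J(X_n,\a^s)\,\J(Z,\b^t).$$
\end{thm}

\begin{proof}
By Remark \ref{principal}, we may assume that $\a^s=f^{1/r}$ and $\b^t=g^{1/r}$.
Fix $c\in\ca^{d+1}(R)$. The ring $R_c$ is regular, and we may assume that the image of $c$ in $\sO_Z$ is nonzero.

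The question is local on $Z$. Let $C$ be the local ring of $Z$ at a closed point and $(A,\m)$ the local ring of $X_n$ at its image. We replace $R$ by its localization $(R,\n)$ at the corresponding point of $X$.
After a translation, $A=R[t_1,\dots,t_n]_{(\n,t_1,\dots,t_n)}$.
Put $m=\dim A$ and $I=\J(A,f^{1/r})+\m^l$.
By Krull's intersection theorem, it suffices to prove that, for each $l\geq 1$,
\begin{equation}\label{goal}
c\,\J(C,(fg)^{1/r})\subseteq I\,\J(C,g^{1/r}).
\end{equation}

We do not know that $c$ remains a cohomology annihilator modulo $p$. We therefore first construct, in characteristic zero, the single module to which Lemma \ref{tor} will be applied.

Let $\omega$ be the canonical module of $A$.
Then $E=H^m_\m(\omega)$ is the injective hull of the residue field. It equals $\varinjlim\omega/\mathbf x^j\omega$ for any system of parameters $\mathbf x$, where $\mathbf x^j=(x_1^j,\dots,x_m^j)$.
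Choose an embedding $A/I\hookrightarrow E^a$, say $1\mapsto z$.
Replacing $\mathbf x$ by some $\mathbf x^j$, we may assume that $z$ is the image of an element $z_0\in(\omega/\mathbf x\omega)^a$ with $Iz_0=0$.

Take a normal finite extension domain $T$ of $R$ on which the pullback of $K_R$ is principal, and put $S=T\otimes_RA$.
There is an $S$-linear map $\gamma:S\otimes_A\omega\to S$ which is an isomorphism in codimension one. It induces an isomorphism
$$\varinjlim\, (S\otimes_A\omega/\mathbf x^j\omega)\ \cong\ H^m_\m(S)=\varinjlim S/\mathbf x^jS.$$
All the terms are finitely presented. Hence for some $j$ there is an $S$-linear map $\beta$ such that the composite
$$S\otimes_A\omega/\mathbf x\omega\xrightarrow{\ \gamma\ }S/\mathbf xS\xrightarrow{\ \beta\ }S\otimes_A\omega/\mathbf x^j\omega$$
is the transition map.
Let $z_1$ be the image of $z_0$ in $N=(\omega/\mathbf x^j\omega)^a$. Its annihilator is $I$, so we have an exact sequence
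\begin{equation}\label{seq}
0\to A/I\xrightarrow{\ z_1\ }N\to M\to0.
\end{equation}
The module $M$ has finite length over $R$, and $c\in\sann_R(\Syz^d_RM)$.

We reduce all these data to characteristic $p\gg0$. This includes \eqref{seq}, the first $d$ steps of a free resolution of $M$ over $R$, and a factorization of $c$ on $\Syz_R^dM$ through a free module. We keep the same notation, with $z\in H^m_\m(\omega)^a=E^a$ again denoting the image of $z_0$.
By (T2), it is enough to prove \eqref{goal} with $\tau$ in place of $\J$.
Let $\delta$ be a power of $c$ as in (T1) for the ring $A$. Fix $q=p^e$, and put $u=(\delta f^{\lceil q/r\rceil})^{1/q}$.

\begin{cl}
$c\,\delta^{1/q}u\in IA^{1/q}$.
\end{cl}

\begin{proof}[Proof of Claim]
Embed $T$ in $R^+$, and set
$$B=R^+[t_1^{1/p^\infty},\dots,t_n^{1/p^\infty}]\otimes_{R[t_1,\dots,t_n]}A.$$
This is an integral extension domain of $A$ containing $S$ and $A^{1/q}$.
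As an $A$-module, it is a direct sum of copies of $R^+\otimes_RA$.
By the theorem of Hochster and Huneke \cite{HH1}, $R^+$ has maximal depth over $R$. Hence $B$ has maximal depth over $A$.
Moreover, $\Tor_1^A(B,M)$ is a direct sum of copies of $\Tor_1^R(R^+,M)$, so it is killed by $c$ by Lemma \ref{tor}.

Every $\phi\in\Hom_A(A^{1/q},A)$ sends $u$ into $\tau(A,f^{1/r})\subseteq I$, and $Iz=0$.
By Matlis duality, $u\otimes z=0$ in $A^{1/q}\otimes E^a$, and hence in $B\otimes E^a$.
Thus $u\gamma(z_0)\in(B/\mathbf xB)^a$ maps to zero in $H^m_\m(B)^a$. It is then zero itself, because $B$ has maximal depth.
Applying $\beta$, we get $u\otimes z_1=0$ in $B\otimes_AN$.

By \eqref{seq}, the class of $u$ in $B/IB$ comes from $\Tor_1^A(B,M)$, and so $cu\in IB$.
Since $B$ is integral over $A^{1/q}$, the element $cu$ lies in the tight closure of $IA^{1/q}$.
The claim follows, as $\delta^{1/q}$ is a test element of $A^{1/q}$.
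\end{proof}

Choose $\delta'\in C$ as in (T1), and put $v=(\delta'g^{\lceil q/r\rceil})^{1/q}$.
For every $\psi\in\Hom_C(C^{1/q},C)$, the claim gives
$$c\,\psi(\delta^{1/q}uv)\in I\,\psi(C^{1/q}v)\subseteq I\,\tau(C,g^{1/r}).$$
Since $\delta^2\delta'$ is nonzero in $C$, the elements $\psi(\delta^{1/q}uv)$ generate $\tau(C,(fg)^{1/r})$ as $q$ and $\psi$ vary. This proves \eqref{goal}.
\end{proof}

\section{The optimal subadditivity formula}
In this section, we combine the preceding results to describe $\s(X)$, and we compute it in several cases.

\begin{thm}\label{main}
Let $X=\Spec R$ be a $d$-dimensional normal $\Q$-Gorenstein affine variety over $\C$.
\begin{enumerate}
\item $\ca^{d+1}(R)\subseteq\s(X)$.
\item For $c\in R$, the following conditions are equivalent:
\begin{enumerate}
\item $c\in\s(X)$;
\item $c\,\J(X_n,\a\b)\subseteq\J(X_n,\a)\J(X_n,\b)$ for all $n$ and all nonzero ideals $\a,\b$;
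\item $c\,\Omega_{X_n}(L_1\otimes L_2)\subseteq\Omega_{X_n}(L_1)\cdot\Omega_{X_n}(L_2)$ for all $n$ and all finite extensions $L_1,L_2$ of $\C(X_n)$, the tensor product being taken over $\C(X_n)$.
\end{enumerate}
\item Let $R=S^G$, where $S=\C[x_1,\dots,x_d]$ and $G\subset\mathrm{GL}_d(\C)$ is a finite group without pseudo-reflections. Then $\s(X)=\sann_R(S)$. If $d=2$, this ideal is $\ca^3(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is Theorem \ref{ca} for the identity map of $X_n$.

(2) Clearly (a) implies (b).
To see that (b) implies (c), we show that the inclusion in (b) on $X_{n+2}$ implies the one in (c) on $X_n$. Replacing $X$ by $X_n$, we may assume that $n=0$.
We use the notation of Proposition \ref{adjunction}, with $N$ large enough for each of $L_1$, $L_2$ and $L_1\otimes L_2$. By hypothesis,
$$c\,\J(X_2,\a_1\a_2)\subseteq\J(X_2,\a_1)\J(X_2,\a_2).$$
Multiplier ideals commute with smooth pullback, so $\J(X_2,\a_i)$ is extended from $R[t_i]$.
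Take images in $L_1\otimes L_2$, and apply Proposition \ref{adjunction} with $k=2$ on the left and $k=1$ on the right. Since $\Omega_X(L_i)$ is an $R[\theta_i]$-module, we obtain
$$c\,\Pi\,\Omega_X(L_1\otimes L_2)\subseteq\Pi\,\Omega_X(L_1)\cdot\Omega_X(L_2).$$
As $\Pi$ is a unit, this is the desired inclusion.

Next assume (c). Again it suffices to treat $n=0$, and by Remark \ref{principal} we may take $\a^s=f^{1/r}$ and $\b^t=g^{1/r}$.
Let $L$ be a finite extension of $K=\C(X)$ containing $u=f^{1/r}$ and $v=g^{1/r}$.
Let $e\in L\otimes_KL$ be the idempotent of the factor given by the multiplication map $L\otimes_KL\to L$.
For $w\in\Omega_X(L)$, we have $e\,(w\otimes1)\in\Omega_X(L\otimes_K L)$. By (c), we can write
\begin{equation}\label{kunneth}
c\,e\,(w\otimes1)=\sum_iw_i\otimes w_i',\qquad w_i,w_i'\in\Omega_X(L).
\end{equation}
Multiplying by $u\otimes v$ and taking the trace to $K$, we get
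$$c\Tr(wuv)=\sum_i\Tr(w_iu)\Tr(w_i'v).$$
By Lemma \ref{omega basic} (2), this says that $c\,\J(X,(fg)^{1/r})\subseteq\J(X,f^{1/r})\J(X,g^{1/r})$.

(3) Let $L$ be the fraction field of $S$.
The map $\A^d\to X$ is \'etale in codimension one. Hence $\Omega_X(L)=S$, and $\Hom_R(S,R)$ is generated by $\Tr$ as an $S$-module.

Let $c\in\s(X)$, and write \eqref{kunneth} for $w=1$.
Multiplying by $y\otimes1$ with $y\in S$ and applying $\Tr\otimes\,\mathrm{id}$, we find that
\begin{equation}\label{dual basis}
cy=\sum_i\Tr(w_iy)\,w_i'\qquad\text{for all }y\in S,
\end{equation}
with $w_i,w_i'\in S$. Thus $c\in\sann_R(S)$.

Conversely, every $c\in\sann_R(S)$ satisfies an identity of the form \eqref{dual basis}, which then holds for all $y\in S[t_1,\dots,t_n]$.
Put $V=\A^{d+n}$. Since $K_{V/X_n}=0$, Lemma \ref{omega basic} gives $\J(X_n,f^{1/r})=\Tr\J(V,f^{1/r})$ for every nonzero $f\in\sO_{X_n}$.
By the subadditivity theorem on $V$ \cite{DEL}, the ideal $\J(X_n,(fg)^{1/r})$ is contained in the span of the elements $\Tr(yy')$ with $y\in\J(V,f^{1/r})$ and $y'\in\J(V,g^{1/r})$. For such elements,
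$$c\Tr(yy')=\sum_i\Tr(w_iy)\Tr(w_i'y')\in\J(X_n,f^{1/r})\J(X_n,g^{1/r}).$$
Therefore $c\in\s(X)$.

Finally, let $d=2$. We use an argument of Herzog \cite{He}.
A second syzygy $M$ over $R$ is reflexive, so it is the $G$-invariant part, and hence a direct summand, of the reflexive hull of $S\otimes_RM$.
This reflexive hull is a projective $S$-module.
It follows that $\sann_R(S)\subseteq\sann_R(M)$ for all such $M$, that is, $\sann_R(S)\subseteq\ca^3(R)$.
The opposite inclusion follows from (1).
\end{proof}

We next consider a $\Q$-Gorenstein affine toric variety $X=\Spec R$, where $R=\C[\sigma^\vee\cap M]$ for a lattice $M$ and a strongly convex rational cone $\sigma$.
For $\lambda\in M_\R$, let $R_\lambda$ be the fractional ideal spanned by the characters $\chi^a$ with $a\in M$ and $a+\lambda\in\sigma^\vee$.
These are the \emph{conic} divisorial ideals, and they fall into finitely many isomorphism classes (see \cite{Br}).
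We write $R_\lambda^{-1}=(R:R_\lambda)$.

\begin{prop}\label{toric}
In the above situation,
$$\s(X)=\bigcap_{\lambda\in M_\R}R_\lambda R_\lambda^{-1}.$$
No element outside this ideal corrects the subadditivity formula on $X$ itself.
\end{prop}

\begin{proof}
For $N\ge1$, put $S=\C[\sigma^\vee\cap\frac1NM]$. Then $S=\bigoplus S_\lambda$, where $\lambda$ runs over $\frac1NM/M$ and $S_\lambda=\chi^\lambda R_\lambda$.

The ideals $R_\lambda R_\lambda^{-1}$ are monomial, and their description does not depend on the ground field.
Let $c$ be a monomial lying in all of them. Then $c\in\sann_R(R_\lambda)$ for all $\lambda$, also after reduction modulo $p$.
In characteristic $p$, the above decomposition for $N=q$ shows that $c\in\sann_A(A^{1/q})$ for every local ring $A$ of $X_n$. Thus $cu\in\oo(u)A^{1/q}$ for all $u\in A^{1/q}$.
Take $\delta$ as in (T1), and put $u=(\delta f^{\lceil q/r\rceil})^{1/q}$ and $v=(\delta g^{\lceil q/r\rceil})^{1/q}$. For every $\phi\in\Hom_A(A^{1/q},A)$, we get
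$$c\,\phi(uv)\in\oo(u)\,\oo(v)\subseteq\tau(A,f^{1/r})\,\tau(A,g^{1/r}).$$
By (T1), (T2) and Remark \ref{principal}, it follows that $c\in\s(X)$.

Conversely, suppose that $c$ corrects the formula on $X$, and fix $\lambda\in M_\R$.
The ideal $R_\lambda$ does not change when a small vector in the interior of $\sigma^\vee$ is added to $\lambda$.
We may therefore assume that $\lambda\in\frac1NM$ for some $N$ such that $(N-1)K_X$ is Cartier.
The ramification divisor of $\Spec S\to X$ is $N-1$ times the toric boundary, so it is the divisor of a character $\rho=\chi^\nu$.
Since $\Spec S\cong X$ is klt, Lemma \ref{omega basic} (1) gives $\Omega_X(L)=\rho^{-1}S$, where $L$ is the fraction field of $S$.

Choose monomials $u\in S_\lambda$ and $v\in S_{\nu-\lambda}$, and put $f=u^N$ and $g=v^N$.
Up to a nonzero constant, the trace is the projection onto the span of the characters in $M$. By Lemma \ref{omega basic} (2),
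\begin{gather*}
\J(X,f^{1/N})=u\rho^{-1}S_{\nu-\lambda},\qquad\J(X,g^{1/N})=v\rho^{-1}S_\lambda,\\
\J(X,(fg)^{1/N})=uv\rho^{-1}R.
\end{gather*}
Hence $c\in\rho^{-1}S_\lambda S_{\nu-\lambda}$.
This module is contained in $\Tr(\Omega_X(L))\subseteq R$, and it is the product of $R_\lambda$ with a fractional ideal. It is therefore contained in $R_\lambda R_\lambda^{-1}$.
\end{proof}

\begin{rem}\label{open}
(1) In the proof of Theorem \ref{main} (3), the inclusion $\s(X)\subseteq\sann_R(S)$ used only exponents $s=t=1$ on $X\times\A^2$.
If $G\ne1$, then $S$ is not projective over $R$, so $\J(\a\b)\subseteq\J(\a)\J(\b)$ fails for some ideals on $X\times\A^2$.
Thus the theorem of Takagi and Watanabe \cite{TW} does not survive taking the product with a plane for any singular quotient surface.

(2) Both $\ca^{d+1}(R)$ and $\overline{\Jac_X}$ are contained in $\s(X)$. We do not claim that either contains the other in general.

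(3) The zero locus of $\s(X)$ is contained in the singular locus of $X$. We do not know whether the two always coincide.
The next example shows that a correction can be necessary even at factorial terminal isolated singularities of arbitrarily large dimension.
\end{rem}

\begin{eg}\label{quadric}
Let $X$ be the hypersurface of dimension $d\ge2$ in an affine space $A$ defined by
$$Q=x_1y_1+\dots+x_ky_k+\varepsilon z^2.$$
Here $\varepsilon\in\{0,1\}$, and the variable $z$ is omitted if $\varepsilon=0$.
We show that $\s(X)=\ca^{d+1}(R)=\m$, the ideal of the origin.
Since $\m=\Jac_X\subseteq\ca^{d+1}(R)\subseteq\s(X)$, it is enough to show that subadditivity fails on $X$.

Let $\Gamma=\sum_i(\alpha_i\Div x_i+\beta_i\Div y_i)$ be an effective $\Q$-divisor on $A$.
After rescaling the variables, $Q$ is a general element of the monomial ideal $\mathfrak q=(x_1y_1,\dots,x_ky_k,\varepsilon z^2)$.
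The restriction formula for adjoint ideals (\cite[Theorem 3.1 and Remark 1.3 (3)]{Ta2}; see also \cite[Example 9.3.49 and Theorem 9.5.1]{La}) then gives
$$\J(X,\Gamma|_X)=\adj_X(A,\Gamma)\sO_X=\J(A,V(\mathfrak q)+\Gamma)\sO_X.$$
By Howald's theorem \cite{Ho}, $\J(A,V(\mathfrak q)+\Gamma)$ is a monomial ideal. It contains $x_1^{a_1}\cdots x_k^{a_k}$ if and only if all the numbers $\min\{a_i+1-\alpha_i,1-\beta_i\}$ are positive and their sum exceeds $\kappa:=1-\varepsilon/2$.

Put $s=\kappa/(2k-1)$ and $h=x_1\cdots x_k$, and take
$$\Gamma'=(1-s)\Div h,\qquad\Gamma=\Gamma'+(1-2s)\Div(y_1\cdots y_k).$$
For $h$ and $\Gamma+\Gamma'$, the sum is $2ks>\kappa$.
For $1$ and $\Gamma'$, it is $ks\le\kappa$.
For $h/x_j$ and $\Gamma$, it is $(2k-1)s=\kappa$.
Thus $h\in\J(X,(\Gamma+\Gamma')|_X)$ and $\J(X,\Gamma'|_X)\subseteq\m$. Setting $y_1=\dots=y_k=z=0$, we also see that $h\notin\m\,\J(X,\Gamma|_X)$. Hence subadditivity fails.
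\end{eg}

\begin{eg}
(1) Let $R$ be the $m^{\rm th}$ Veronese subring of $S=\C[x_1,\dots,x_d]$, where $d,m\ge2$.
Let $S_i$ be the span of the forms of degree congruent to $i$ modulo $m$. For $0<i<m$, we have $\sann_R(S_i)=S_iS_{m-i}=\m$.
By Theorem \ref{main} (3), $\s(X)=\m$.
On the other hand, $\overline{\Jac_X}\subseteq\m^e$, where $e=\binom{m+d-1}{d-1}-d$ is the embedding codimension.

(2) Let $X$ be the cone over the Segre embedding of $\mathbb P^a\times\mathbb P^a$, where $a\geq 1$.
The conic classes are the elements $i\in\mathrm{Cl}(X)=\mathbb Z$ with $|i|\le a$ (see \cite{Br}), and $R_\lambda R_\lambda^{-1}=\m^{|i|}$ when $R_\lambda$ has class $i$.
By Proposition \ref{toric}, $\s(X)=\m^a$, whereas $\overline{\Jac_X}\subseteq\m^{a^2}$.
\end{eg}

We close with the resulting bound for symbolic powers. For radical ideals it refines the bounds of Hochster--Huneke \cite{HH2} and Takagi \cite{Ta1}, in which the Jacobian ideal plays the role of $\s(X)$.

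\begin{cor}
Let $X=\Spec R$ be a normal $\Q$-Gorenstein affine variety over $\C$, and let $I\subset R$ be a nonzero radical ideal whose minimal primes have height at most $h$.
Then for all $m\ge1$,
$$\J(X)\,\s(X)^{m-1}I^{(hm)}\subseteq I^m.$$
In particular, $\m^{m-1}I^{(hm)}\subseteq I^m$ in every Veronese ring.
\end{cor}

\begin{proof}
Let $0\ne f\in I^{(hm)}$.
After localizing at a minimal prime $\mathfrak p$ of $I$, Skoda's theorem gives $\J(f^{1/m})\subseteq\J(\mathfrak p^h)\subseteq\mathfrak p$.
Hence $\J(X,f^{1/m})\subseteq I$.
Applying the definition of $\s(X)$ a total of $m-1$ times, we obtain
$$\s(X)^{m-1}f\,\J(X)=\s(X)^{m-1}\J(X,f)\subseteq\J(X,f^{1/m})^m\subseteq I^m.\qedhere$$
\end{proof}

\end{document}
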